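\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rd}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{An Elementary Proof of the Sharp Erd\H{o}s--Tur\'an Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s--Tur\'an inequality bounds the angular discrepancy of the roots of a polynomial by its size on the unit circle. Shu and Wang showed by energy minimization that the optimal constant is $\sqrt2$, and Carneiro and Milinovich recently gave a shorter proof by Hilbert transforms. In this paper we prove the inequality by estimating one resultant, that of the given polynomial and a sum of squares of rotated Chebyshev polynomials. The argument needs only the maximum principle and Jensen's formula, and it treats all arcs at once. Sharpness follows from Cauchy's estimate for an explicit family of polynomials. Together, the two estimates determine the optimal lower bound for the height at every value of the discrepancy.
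\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main Results and Consequences}
A theorem of Erd\H{o}s and Tur\'an \cite{ET} from 1950 says that the roots of a polynomial are nearly equidistributed in angle whenever the polynomial is not much larger on the unit circle than its two extreme coefficients. The purpose of this paper is to prove the sharp form of this theorem by elementary means.

Let $f(z)=\sum_{k=0}^n a_kz^k\in\C[z]$ with $n\ge1$ and $a_0a_n\ne0$, and list its roots with multiplicity as $r_je^{2\pi i\theta_j}$, where $r_j>0$ and $\theta_j\in\bT=\R/\mathbb{Z}$. By an \emph{arc} we mean a closed interval $I\subset\bT$ of length $0\le|I|<1$, and $N_f(I)$ is the number of $j$ with $\theta_j\in I$. The \emph{discrepancy} and the \emph{height} of $f$ are
\begin{equation}
\cD[f]:=\sup_I\Big(\frac{N_f(I)}{n}-|I|\Big),\qquad
\cH[f]:=\frac1n\log\frac{\max_{|z|=1}|f(z)|}{\sqrt{|a_0a_n|}}.
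\end{equation}
Note that $1/n\le\cD[f]\le1$. The following is the main theorem of Shu and Wang \cite{SW}.

\begin{theorem}[Sharp Erd\H{o}s--Tur\'an Inequality]\label{thm:main}
Every nonconstant $f\in\C[z]$ with $f(0)\ne0$ satisfies
\begin{equation}\label{eqn:main}
\cD[f]<\sqrt2\cdot\sqrt{\cH[f]},
\end{equation}
and $\sqrt2$ cannot be replaced by a smaller constant.
\end{theorem}

Our proof gives more with no additional work. For $0\le d\le1$, with $0\log0=0$, put
\begin{equation}\label{eqn:J}
J(d):=\frac{1+d}{2}\log(1+d)+\frac{1-d}{2}\log(1-d)=\sum_{l\ge1}\frac{d^{2l}}{2l(2l-1)}=\frac{d^2}{2}+\frac{d^4}{12}+\cdots.
\end{equation}

\begin{theorem}[Optimal Bound at Every Discrepancy]\label{thm:exact}
Every nonconstant $f\in\C[z]$ with $f(0)\ne0$ satisfies
\begin{equation}\label{eqn:exact}
\cH[f]\ge J(\cD[f]).
\end{equation}
For each $d\in[0,1]$ there are such polynomials $f_n$ with $\cD[f_n]\to d$ and $\cH[f_n]\to J(d)$.
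\end{theorem}

We also recover the bound of \cite{SW} for the roots on a ray, and hence for the real roots of a given sign.

\begin{corollary}[Roots on a Ray]\label{cor:real}
For $f$ as above and $\theta\in\bT$, we have $N_f(\{\theta\})<n\sqrt{2\cH[f]}$. The constant $2$ is optimal for each $\theta$.
\end{corollary}

The version for probability measures is Theorem \ref{thm:measure}.

\subsection{Questions and History}
Erd\H{o}s and Tur\'an obtained \eqref{eqn:main} with the constant $16$. Ganelius \cite{Gan} lowered it to about $2.62$ using conjugate functions, and Mignotte \cite{Mig} showed that the maximum in the height may be replaced by an average of $\log^+$. Fourier analytic arguments gave $8/\pi$ in work of Soundararajan \cite{Sou}, and then $4/\sqrt\pi$ in work of Carneiro et al.\ \cite{AIM}. In the other direction, Amoroso and Mignotte \cite{AM} proved that no constant below $\sqrt2$ is admissible. Shu and Wang \cite{SW} closed the gap. They characterize the extremal measures through energy minimization, construct them explicitly, and estimate them by comparison with measures on $\R$, with a numerical verification in one range.

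The closest work to ours, and the simplest earlier proof that we know, is that of Carneiro and Milinovich \cite[Theorem 1]{CM}. They bound smoothed sums over the roots by the Hilbert transform of the derivative of a test function, using the $L^p$ theory of this transform and a periodization formula. Long and short arcs are treated separately, by two test functions whose Hilbert transforms were computed in \cite{AIM}, and sharpness is quoted from \cite{AM}. They also find the optimal constant for Mignotte's averaged height, a problem we do not address.

The proof below uses no singular integrals, Fourier expansions or minimizers, and it has no division into cases. We have not seen \eqref{eqn:exact} for general arcs in the literature.

\subsection{Methods}
\subsubsection{Schur's Observation}\label{sssec:schur}
Like earlier proofs, ours begins with a reduction due to Schur \cite{Sch}. For $|z|=1$ we have
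\[
|z-re^{2\pi i\theta}|^2=r\,|z-e^{2\pi i\theta}|^2+(1-r)^2\ge r\,|z-e^{2\pi i\theta}|^2.
\]
Since $\prod_jr_j=|a_0/a_n|$, the polynomial $\tilde f(z)=\prod_j(z-e^{2\pi i\theta_j})$ satisfies $|\tilde f|\le|f|/\sqrt{|a_0a_n|}$ on the unit circle. Thus $\cH[\tilde f]\le\cH[f]$, while the angles of the roots are unchanged. In proving lower bounds for the height we may therefore assume that $f=\tilde f$.

\subsubsection{From Test Functions to Resultants}
We follow \cite{Sou,AIM,CM} in summing a majorant of the arc over the roots. The difference is that we take the majorant in the form $\log T$, with $T$ a positive trigonometric polynomial. The sum is then the logarithm of a resultant, which can also be evaluated at the roots of $T$. This classical way of bounding a resultant (Lemma \ref{lem:res}) replaces \cite[Lemma 4(ii)]{CM}. Its advantage is that only the degree of $T$ enters, so there is no transform to estimate.

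\subsubsection{From a Point to an Arc}
When the arc is a single point, the natural $T$ comes from a Chebyshev polynomial. Its growth is described by a function $g$ (Lemma \ref{lem:g}), which is the restriction to the circle of the Green function of a circular arc. This $g$ is a periodic analogue of the semicircle used for short arcs in \cite{CM}. Chebyshev polynomials are a familiar tool for bounding the multiplicity of a root; see e.g.\ \cite{BEK}.

The new step is to treat an arbitrary arc by \emph{adding} rotated copies of this one polynomial. Addition does not raise the degree, and after taking logarithms it acts like a maximum. We obtain the graph of $g$ cut at its peak, with a flat piece inserted over $I$. The area under that piece produces exactly the term $|I|$ in the discrepancy. This is an elementary form of the principle that a maximum of subharmonic functions is subharmonic.

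\subsubsection{Construction of Examples}
The sharpness of $\sqrt2$ is due to \cite{AM}, and extremal problems for polynomials with a multiple root on the circle are studied in \cite{LSV}. We claim no novelty for our examples, which are the associated Legendre functions written through Laplace's integral. In that form they can be estimated in a few lines, which keeps the paper self-contained.

\subsection{Notations and Preliminaries}
We write $e(\theta)=e^{2\pi i\theta}$ and $\log^+x=\max(\log x,0)$, and $\dist$ is the distance on $\bT$. A trigonometric polynomial of degree at most $k$ is a linear combination of the $e(l\theta)$ with $|l|\le k$. We use Jensen's formula in the form
\begin{equation}\label{eqn:jensen}
\int_\bT\log|e(\theta)-w|\rd\theta=\log^+|w|,\qquad w\in\C.
\end{equation}
The Chebyshev polynomial $C_k$ has degree $k$ and the parity of $k$, and it satisfies $C_k(\cos t)=\cos kt$ and $C_k(\cosh t)=\cosh kt$. Hence, for all real $y$,
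\begin{equation}\label{eqn:cheb}
C_k(y)^2\le e^{2kh(y)}\le4\big(1+C_k(y)^2\big),\qquad\text{where } h(y):=\arccosh\max(|y|,1).
\end{equation}

\subsection{Organization of Contents}
Section \ref{sec:lower} proves the lower bound for the height, and Section \ref{sec:examples} constructs the matching examples. Section \ref{sec:final} reads off Theorems \ref{thm:main} and \ref{thm:exact} and Corollary \ref{cor:real}. Section \ref{sec:measure}, which is not needed for these results, extends the inequality to measures.

\section{Lower Bound for the Height}\label{sec:lower}
This section proves the following estimate. Taking $\tau=\cD[f]$ in it and using $\log\cosh\tau<\tau^2/2$ already gives \eqref{eqn:main}.

\begin{theorem}\label{thm:tau}
For every nonconstant $f\in\C[z]$ with $f(0)\ne0$ and every $\tau>0$,
\begin{equation}\label{eqn:tau}
\tau\,\cD[f]\le\cH[f]+\log\cosh\tau.
\end{equation}
\end{theorem}

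By Section \ref{sssec:schur}, we assume throughout this section that $f(z)=\prod_{j=1}^n(z-e(\theta_j))$.

\subsection{A Resultant Inequality}
\begin{lemma}\label{lem:res}
If $T$ is a strictly positive trigonometric polynomial of degree at most $k$, then
\begin{equation}\label{eqn:res}
\frac1n\sum_{j=1}^n\log T(\theta_j)\le2k\,\cH[f]+\int_\bT\log T(\theta)\rd\theta.
\end{equation}
\end{lemma}
\begin{proof}
The maximum principle, applied in the unit disc to $f(w)$ and to $w^nf(1/w)$, gives
\begin{equation}\label{eqn:growth}
\frac1n\log|f(w)|\le\cH[f]+\log^+|w|,\qquad w\in\C.
\end{equation}
Taking $w=0$ shows that $\cH[f]\ge0$. Factor $e(k\theta)T(\theta)=b\prod_{l=1}^p(e(\theta)-w_l)$, where $p\le2k$. Since $\prod_j|e(\theta_j)-w_l|=|f(w_l)|$, we get
\[
\frac1n\sum_{j=1}^n\log T(\theta_j)=\log|b|+\sum_{l=1}^p\frac1n\log|f(w_l)|
\le2k\,\cH[f]+\log|b|+\sum_{l=1}^p\log^+|w_l|.
\]
By \eqref{eqn:jensen}, the last two terms add up to $\int_\bT\log T$.
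\end{proof}

\subsection{The Profile Function}
Fix $\tau>0$ and define
\[
c:=\cosh\tau,\qquad g(x):=h(c\cos\pi x).
\]
The function $g$ is continuous, nonnegative, even and $1$-periodic. It is nonincreasing on $[0,1/2]$, and $g(0)=\tau$.

\begin{lemma}\label{lem:g}
We have $\int_0^1g(x)\rd x=\log c$.
\end{lemma}
\begin{proof}
For real $y$, the roots of $w^2-2yw+1$ have moduli $e^{\pm h(y)}$, and at $w=e^{\pm\pi is}$ this quadratic has modulus $|2y-2\cos\pi s|$. So \eqref{eqn:jensen} gives
\[
h(y)=\int_0^1\log|2y-2\cos\pi s|\rd s.
\]
We use this identity twice, exchanging the order of integration in between. The exchange is allowed because the integrand is bounded above. Thus
\[
\int_0^1g(x)\rd x=\int_0^1\!\!\int_0^1\log|2c\cos\pi x-2\cos\pi s|\rd x\rd s
=\int_0^1\Big(\log c+h\Big(\frac{\cos\pi s}{c}\Big)\Big)\rd s=\log c,
\]
since $h$ vanishes on $[-1,1]$.
\end{proof}

\subsection{Summing along the Arc}
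\begin{proof}[Proof of Theorem \ref{thm:tau}]
Let $I$ be an arc and $k\ge1$ an integer. Set
\begin{equation}\label{eqn:T}
T(\theta):=1+\sum_{j:\ \theta_j\in I}C_k\big(c\cos\pi(\theta-\theta_j)\big)^2.
\end{equation}
Since $C_k^2$ is an even polynomial of degree $2k$ and $2\cos^2\pi x=1+\cos2\pi x$, this is a trigonometric polynomial of degree at most $k$.

We have $T\ge1$ everywhere, and $T(\theta_j)\ge1+C_k(c)^2\ge e^{2k\tau}/4$ when $\theta_j\in I$. Hence
\begin{equation}\label{eqn:below}
\frac1n\sum_{j=1}^n\log T(\theta_j)\ge\frac{N_f(I)}{n}\,(2k\tau-\log4).
\end{equation}
On the other hand, $g(\theta-\theta_j)\le g(\dist(\theta,I))$ when $\theta_j\in I$, so \eqref{eqn:cheb} gives $T(\theta)\le(n+1)e^{2kg(\dist(\theta,I))}$. By Lemma \ref{lem:g},
\[
\int_\bT g(\dist(\theta,I))\rd\theta=\tau|I|+2\int_0^{(1-|I|)/2}g(x)\rd x\le\tau|I|+\log c,
\]
and therefore
\begin{equation}\label{eqn:above}
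\int_\bT\log T(\theta)\rd\theta\le\log(n+1)+2k\big(\tau|I|+\log c\big).
\end{equation}
Insert \eqref{eqn:below} and \eqref{eqn:above} into \eqref{eqn:res}, divide by $2k$, and let $k\to\infty$. The result is
\[
\tau\,\frac{N_f(I)}{n}\le\cH[f]+\tau|I|+\log\cosh\tau.
\]
As $I$ is arbitrary, this is \eqref{eqn:tau}.
\end{proof}

\section{Construction of Polynomials}\label{sec:examples}
In this section we exhibit polynomials of small height with a root of high multiplicity. For integers $0\le m<n$, let $f_{n,m}(z)$ be the coefficient of $w^{n+m}$ in
\begin{equation}\label{eqn:gen}
\big((1+w)^2z-(1-w)^2\big)^n=\big((z-1)(1+w)^2+4w\big)^n.
\end{equation}

\begin{proposition}\label{prop:examples}
The polynomial $f_{n,m}$ has degree $n$, does not vanish at $0$, and is divisible by $(z-1)^m$. Moreover,
\begin{equation}\label{eqn:examples}
\cH[f_{n,m}]\le J\Big(\frac mn\Big)+\frac{\log(2n+1)}{n}.
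\end{equation}
\end{proposition}
\begin{proof}
The left side of \eqref{eqn:gen} shows that $|a_0|=|a_n|=\binom{2n}{n+m}$. In the binomial expansion of the right side, the term containing $(z-1)^l$ has degree $n+l$ in $w$. Only the terms with $l\ge m$ contribute to $f_{n,m}$, so $(z-1)^m$ divides it.

Put
\[
t:=\frac{n+m}{n-m},\qquad A:=\frac{(1+t)^{2n}}{t^{n+m}}=4^ne^{-2nJ(m/n)}.
\]
For $|z|=1$ and $|w|=\sqrt t$ we have
\[
\big|(1+w)^2z-(1-w)^2\big|\le|1+w|^2+|1-w|^2=2(1+t).
\]
Cauchy's estimate in $w$ then gives $|f_{n,m}(z)|\le2^n\sqrt A$ for $|z|=1$.

Next, $(1+t)^{2n}$ is the sum of the $2n+1$ terms $\binom{2n}{l}t^l$. The ratio $t(2n-l)/(l+1)$ of term $l+1$ to term $l$ exceeds $1$ exactly when $l<n+m$, so the largest term has $l=n+m$. Hence $\binom{2n}{n+m}\ge A/(2n+1)$. Combining the two bounds,
\[
e^{n\cH[f_{n,m}]}\le(2n+1)\frac{2^n}{\sqrt A}=(2n+1)\,e^{nJ(m/n)}.\qedhere
\]
\end{proof}

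\section{From the Estimates to the Main Results}\label{sec:final}
\subsection{Proof of the Main Theorems}
\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:exact}]
For $0<d<1$, the expression $\tau d-\log\cosh\tau$ equals $J(d)$ when $\tanh\tau=d$. For $d=1$ it tends to $\log2=J(1)$ as $\tau\to\infty$. Thus \eqref{eqn:tau} implies \eqref{eqn:exact}. This in turn implies \eqref{eqn:main}, because $J(d)>d^2/2$ for $d>0$ by \eqref{eqn:J}.

Given $d\in[0,1]$, choose integers $0\le m_n<n$ with $m_n/n\to d$, and let $f_n=f_{n,m_n}$. The arc $\{0\}$ shows that $\cD[f_n]\ge m_n/n$. By \eqref{eqn:exact} and Proposition \ref{prop:examples},
\[
J(m_n/n)\le J(\cD[f_n])\le\cH[f_n]\le J(m_n/n)+\frac{\log(2n+1)}{n}.
\]
Since $J$ is continuous and strictly increasing on $[0,1]$, we conclude that $\cH[f_n]\to J(d)$ and $\cD[f_n]\to d$. For $d>0$ it follows that $\cD[f_n]^2/\cH[f_n]\to d^2/J(d)$, and this limit tends to $2$ as $d\to0$. So the constant $\sqrt2$ is optimal.
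\end{proof}

\subsection{Application to Real Roots}
\begin{proof}[Proof of Corollary \ref{cor:real}]
The inequality follows from $N_f(\{\theta\})\le n\cD[f]$ and \eqref{eqn:main}. For optimality, use the polynomials $f_n(e(-\theta)z)$ with $d>0$ small. They have the same height as $f_n$, and at least $m_n$ roots of angle $\theta$.
\end{proof}

\section{Formulation in Probability Measures}\label{sec:measure}
Shu and Wang also prove the inequality for measures, and from it they derive a sharp form of Ganelius' theorem on conjugate functions. Our argument covers measures with two small changes. For a Borel probability measure $\rho$ on $\bT$, define
\[
u_\rho(w):=\int_\bT\log|w-e(\theta)|\rd\rho(\theta),\qquad
\cD[\rho]:=\sup_I\big(\rho(I)-|I|\big),\qquad
\cH[\rho]:=\esssup_{|w|=1}u_\rho(w).
\]

\begin{theorem}\label{thm:measure}
Every such $\rho$ satisfies $\cH[\rho]\ge J(\cD[\rho])\ge\cD[\rho]^2/2$.
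\end{theorem}
\begin{proof}
In the open unit disc, $\log|w-e(\theta)|$ is the Poisson integral of its boundary values. By Fubini's theorem so is $u_\rho$, whence $u_\rho\le\cH[\rho]$ there. In particular $\cH[\rho]\ge u_\rho(0)=0$, which settles the case $\cD[\rho]=0$. The identity $u_\rho(w)=\log|w|+u_\rho(1/\bar w)$ now gives $u_\rho(w)\le\cH[\rho]+\log^+|w|$ for $|w|\ne1$. The points $w_l$ in the proof of Lemma \ref{lem:res} are off the unit circle because $T>0$. That proof, with $u_\rho$ in place of $\frac1n\log|f|$, therefore yields
\[
\int_\bT\log T\rd\rho\le2k\,\cH[\rho]+\int_\bT\log T(\theta)\rd\theta.
\]

Given an arc $I$ and $0<\epsilon<1/2$, choose a finite set $E\subset I$ such that every point of $I$ is within $\epsilon$ of $E$. Define $T$ by \eqref{eqn:T}, with the points of $E$ in place of the $\theta_j$. Then $T\ge1$ on $\bT$, and $T\ge e^{2kg(\epsilon)}/4$ on $I$ by \eqref{eqn:cheb}. Also \eqref{eqn:above} holds with the cardinality of $E$ in place of $n$. Dividing by $2k$ and letting $k\to\infty$, we obtain
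\[
g(\epsilon)\,\rho(I)\le\cH[\rho]+\tau|I|+\log\cosh\tau.
\]
Letting $\epsilon\to0$ gives $\tau\cD[\rho]\le\cH[\rho]+\log\cosh\tau$, and we choose $\tau$ as in Section \ref{sec:final}.
\end{proof}

\begin{thebibliography}{CDF+21}

\bibitem[AM96]{AM}
F.~Amoroso and M.~Mignotte, \emph{On the distribution of the roots of polynomials}, Ann. Inst. Fourier (Grenoble) \textbf{46} (1996), 1275--1291.

\bibitem[BEK99]{BEK}
P.~Borwein, T.~Erd\'elyi and G.~K\'os, \emph{Littlewood-type problems on $[0,1]$}, Proc. London Math. Soc. (3) \textbf{79} (1999), 22--46.

\bibitem[CDF+21]{AIM}
E.~Carneiro, M.~K. Das, A.~Florea, A.~V. Kumchev, A.~Malik, M.~B. Milinovich, C.~Turnage-Butterbaugh and J.~Wang, \emph{Hilbert transforms and the equidistribution of zeros of polynomials}, J. Funct. Anal. \textbf{281} (2021), 109199.

\bibitem[CM26]{CM}
E.~Carneiro and M.~B. Milinovich, \emph{The sharper Erd\H{o}s--Tur\'an inequality}, arXiv:2612.39733 (2026).

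\bibitem[ET50]{ET}
P.~Erd\H{o}s and P.~Tur\'an, \emph{On the distribution of roots of polynomials}, Ann. of Math. (2) \textbf{51} (1950), 105--119.

\bibitem[Gan54]{Gan}
T.~Ganelius, \emph{Sequences of analytic functions and their zeros}, Ark. Mat. \textbf{3} (1954), 1--50.

\bibitem[LSV79]{LSV}
M.~Lachance, E.~B. Saff and R.~S. Varga, \emph{Inequalities for polynomials with a prescribed zero}, Math. Z. \textbf{168} (1979), 105--116.

\bibitem[Mig92]{Mig}
M.~Mignotte, \emph{Remarque sur une question relative \`a des fonctions conjugu\'ees}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992), 907--911.

\bibitem[Sch33]{Sch}
I.~Schur, \emph{Untersuchungen \"uber algebraische Gleichungen I}, Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl. (1933), 403--428.

\bibitem[Sou19]{Sou}
K.~Soundararajan, \emph{Equidistribution of zeros of polynomials}, Amer. Math. Monthly \textbf{126} (2019), 226--236.

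\bibitem[SW21]{SW}
R.~Shu and J.~Wang, \emph{The sharp Erd\H{o}s--Tur\'an inequality}, arXiv:2109.11006 (2021).

\end{thebibliography}
\end{document}
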